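\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Worse Projections of the PSD Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Sturmfels showed that the bad projections of the positive semidefinite cone are Zariski dense in a hypersurface in the Grassmannian.
We determine the geometry of the more serious pathologies inside that hypersurface.
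We classify all numerical types of facial reduction, prove that each type has irreducible Zariski closure, and compute its dimension.
Singularity degree $d$ requires codimension about $d^3/8$, and we find the exact minimum.
We also describe the Zariski closure of the semidefinite programs with a finite positive duality gap, in every size. Its codimension grows at least linearly with the size of the matrices.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $\SSS^n$ be the space of real symmetric $n\times n$ matrices, with inner product $X\circ Y=\mathrm{trace}(XY)$, and let $\SSS^n_+$ be the cone of positive semidefinite (PSD) matrices. Throughout, $\LL$ is a point in the Grassmannian $\Gr(k,\SSS^n)$, and we set
$$N=\tbinom{n+1}{2},\qquad m=N-k=\dim \LL^\perp .$$
The space $\LL$ is \emph{bad} if the projection $\pi_\LL$ with kernel $\LL^\perp$ maps $\SSS^n_+$ to a cone that is not closed. Pataki \cite{Pat17} characterized these spaces. Jiang and Sturmfels \cite{JS} proved that their Zariski closure is a union of coisotropic hypersurfaces, one for each rank $s$ with $\binom{n-s+1}{2}<k\le N-\binom{s+1}{2}$.

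A typical bad space is only mildly bad. One step of \emph{facial reduction} \cite{BW} finds the smallest face of $\SSS^n_+$ that contains $\LL\cap\SSS^n_+$. In general, several steps are needed, and their number $d$ is the \emph{singularity degree}. It is a standard measure of degeneracy in semidefinite programming (SDP), since Sturm's error bound \cite{Sturm} has H\"older exponent $2^{-d}$. The instances with $d\ge2$, and those with a finite positive duality gap, are invisible in codimension one.

\begin{example}\label{ex:intro}
Let $n=k=3$. We write matrices as quadratic forms, and we take
$$\LL=\RR\{x_1^2,\ x_2^2+x_1x_3,\ x_2x_3\},\qquad
\LL^\perp=\RR\{x_3^2,\ x_2^2-2x_1x_3,\ x_1x_2\}.$$
Up to scaling, $x_3^2$ is the only PSD element of $\LL^\perp$. It certifies that PSD elements of $\LL$ do not involve $x_3$. A second step removes $x_2$, so $d=2$. Spaces of this kind have codimension two in $\Gr(3,\SSS^3)$. If we replace $x_2x_3$ by $x_1x_2$ in $\LL$, then still $d=2$, but the codimension is five.
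\end{example}

It is well known that pathological instances have measure zero \cite{AHO,PTun}. There are also echelon forms that certify infeasibility and weak infeasibility \cite{LP,PT22}. Tun\c{c}el and Wolkowicz \cite{TW} linked duality gaps to the failure of strict complementarity for the pair $\LL,\LL^\perp$, and Pataki \cite{Pat18} characterized the gaps for $k=2$. Ochiai, Sekiguchi and Waki \cite{OSW} counted parameters for three-dimensional planes that touch $\SSS^3_+$ with a given singularity degree. To our knowledge, the loci of a given singularity degree, and the locus of duality gaps, have not been described in general, and even the order of magnitude of their codimensions was unknown.

We describe these loci for all $k$ and $n$. The key observation is that facial reduction forces $\LL$ to satisfy Schubert conditions with respect to a single chain of subspaces of $\SSS^n$. These conditions turn out to be sufficient on a Zariski dense set. The resulting dimension formulas have some unexpected consequences.

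\begin{example}
The smallest codimension in which singularity degree $d=1,2,3,\ldots$ occurs is
$$1,\ 2,\ 5,\ 10,\ 18,\ 30,\ 46,\ 68,\ \ldots$$
For a fixed number $m$ of equations, the answer depends on the distance from $m$ to the triangular numbers. Let $n$ be large. Singularity degree three has codimension $16$ for $m=1000$, but only $5$ for $m=1034$. In both cases, singularity degree four or more has codimension above $44$.
Duality gaps are rarer still. For SDPs with $100\times100$ matrices and $1000$ constraints, weak infeasibility has codimension $2$, while a finite positive gap has codimension above $250$.
\end{example}

Here is the plan. Section~\ref{sec2} defines the type of a space $\LL$ and derives the linear conditions behind it. Section~\ref{sec3} contains our main result, Theorem~\ref{thm:main}. It lists the types that occur, and it shows that each gives an irreducible variety of explicit dimension. The hypersurfaces of \cite{JS} are the simplest case. In Section~\ref{sec4} we derive sharp bounds, apply them to generic families of SDPs, and compare $\SSS^n_+$ with other cones. Section~\ref{sec5} treats duality gaps. We do not compute the degrees of our varieties or the inclusions among them.

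\section{How To Be Worse}
\label{sec2}

For subspaces $V,V'\subseteq\RR^n$, let $V\cdot V'\subseteq \SSS^n$ be the span of the matrices $vw^T+wv^T$ with $v\in V$ and $w\in V'$. Then $\SSS(V)=V\cdot V$ consists of the matrices whose column space lies in $V$. The faces of $\SSS^n_+$ are the cones $\SSS(V)\cap\SSS^n_+$. We often use that a PSD matrix $Y$ annihilates $V$ as soon as it is orthogonal to a matrix in $\SSS(V)$ that is positive definite on $V$.

Given a flag $\RR^n=V_0\supsetneq V_1\supsetneq\cdots\supsetneq V_d$, we put
$$W_i=\SSS(V_i),\qquad \LL_i=\LL\cap W_i,\qquad
\YY_i=\{\,Y\in W_{i-1}\cap\SSS^n_+ \,:\, Y\circ\LL_{i-1}=0\,\}.$$
Facial reduction builds one particular flag from $\LL$. If $\YY_i\neq\{0\}$, it picks $Y_i\in\YY_i$ of maximal rank and sets $V_i=V_{i-1}\cap\ker Y_i$. This is the common kernel of $\YY_i$ in $V_{i-1}$, so it does not depend on the choice. The process stops when $\YY_{d+1}=\{0\}$, which means that $\LL_d$ contains a matrix that is positive definite on $V_d$. The number $d$ is the singularity degree; see \cite{DW,Sturm}. The dimension of $V_d$ is the largest rank in $\LL\cap\SSS^n_+$. This is the \emph{spectrahedral rank} $s(\LL)$ of~\cite{JS}.

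When we speak of singularity degree, we always assume $\LL\cap\SSS^n_+\ne\{0\}$. The homogeneous setting covers all feasible SDPs: an affine space that meets $\SSS^n_+$ has the same facial reduction as its linear span.

\begin{definition}
The \emph{type} of $\LL$ is $\tau=(n_0,\ldots,n_d;\,k_0,\ldots,k_d)$, where $n_i=\dim V_i$ and $k_i=\dim\LL_i$ for the flag of facial reduction. For any such array we write
$$m_i=\tbinom{n_i+1}{2}-k_i,\qquad r_i=n_{i-1}-n_i,\qquad e_i=m_{i-1}-m_i .$$
\end{definition}

Thus step $i$ lowers the matrix size by $r_i$ and makes $e_i$ equations redundant. The number $e_i$ is the codimension of $\LL_{i-1}+W_i$ in $W_{i-1}$.

For any flag, we insert two more spaces between $W_i$ and $W_{i-1}$:
$$P_i=W_i+V_{i+1}\cdot V_{i-1}\quad(1\le i<d),\qquad T_i=V_i\cdot V_{i-1}\quad(1\le i\le d).$$
Let $R_i$ be the orthogonal complement of $V_i$ in $V_{i-1}$. In the decomposition $V_{i-1}=V_{i+1}\oplus R_{i+1}\oplus R_i$, these subspaces of $W_{i-1}$ are
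$$W_i=\begin{pmatrix}*&*&0\\ *&*&0\\0&0&0\end{pmatrix}\ \subset\
P_i=\begin{pmatrix}*&*&*\\ *&*&0\\ *&0&0\end{pmatrix}\ \subset\
T_i=\begin{pmatrix}*&*&*\\ *&*&*\\ *&*&0\end{pmatrix}.$$
The second condition in the next lemma expresses that two consecutive steps cannot be merged. The Schur complement argument behind it is familiar from normal forms of facial reduction sequences \cite{PT24,Sturm}.

\begin{lemma}\label{lem:necessary}
The flag of facial reduction of $\LL$ satisfies
\begin{equation}\label{eq:schubert}
\LL_{i-1}+T_i\ne W_{i-1}\ \ \text{for } 1\le i\le d,\qquad\quad \LL\cap P_i\neq\LL_i\ \ \text{for } 1\le i<d .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $Y_i$ lies in $\SSS(R_i)$ and is positive definite on $R_i$. It is orthogonal to $\LL_{i-1}$ and to $T_i$. This gives the first condition.

Suppose that $\LL\cap P_i=\LL_i$. Then $Y_{i+1}$ is orthogonal to $\LL_{i-1}\cap P_i$. Taking orthogonal complements in $W_{i-1}$, we can write $Y_{i+1}=Y+Y'$, with $Y$ orthogonal to $\LL_{i-1}$ and $Y'$ orthogonal to $P_i$. Hence
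$$Y=\begin{pmatrix}0&0&0\\0&Y_{i+1}&*\\0&*&*\end{pmatrix}.$$
For large $\lambda$, the matrix $Y+\lambda Y_i$ lies in $\YY_i$ and has rank $r_i+r_{i+1}$. This contradicts the maximality of $Y_i$.
\end{proof}

Adding strict inequalities to (\ref{eq:schubert}) gives a converse.

\begin{lemma}\label{lem:sufficient}
Let $\RR^n=V_0\supsetneq\cdots\supsetneq V_d\ne0$ be any flag. Suppose that
\begin{itemize}
\item[(a)] for $1\le i\le d$, some matrix in $\SSS(R_i)$ is positive definite on $R_i$ and orthogonal to $\LL_{i-1}$;
\item[(b)] for $1\le i<d$, some $X_i\in\LL\cap P_i$ has a positive definite diagonal block on $R_{i+1}$;
\item[(c)] some $X_d\in\LL_d$ is positive definite on $V_d$.
\end{itemize}
Then this flag is the flag of facial reduction of $\LL$.
\end{lemma}

\begin{proof}
By (c) we have $\YY_{d+1}=\{0\}$. By (a), it remains to show that each $Y\in\YY_i$ annihilates $V_i$. For $i=d$ this follows from $Y\circ X_d=0$. We continue by descending induction. Let $i<d$. The compression of $Y$ to $V_i$ lies in $\YY_{i+1}$, so it annihilates $V_{i+1}$. Since $Y$ is PSD, it annihilates $V_{i+1}$ too. In view of the shape of $P_i$, only the diagonal blocks on $R_{i+1}$ contribute to $Y\circ X_i=0$. By (b), that block of $Y$ is zero. Hence $Y$ annihilates $V_{i+1}\oplus R_{i+1}=V_i$.
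\end{proof}

\section{Schubert Varieties}
\label{sec3}

The real spaces of type $\tau$ form a semialgebraic set. We write $\Sigma_\tau$ for its Zariski closure in the complex Grassmannian. The case $d=0$ is the open set of spaces that meet the interior of $\SSS^n_+$, so we assume $d\geq1$. We abbreviate $x_+=\max(x,0)$.

\begin{theorem}\label{thm:main}
An integer array $\tau$ is the type of some $\LL\in\Gr(k,\SSS^n)$ if and only if
\begin{equation}\label{eq:admissible}
n=n_0>\cdots>n_d\ge1,\qquad k=k_0>\cdots>k_{d-1}\ge k_d\ge1,\qquad m_0>\cdots>m_d\ge0 .
\end{equation}
In that case, $\Sigma_\tau$ is irreducible. It is the union of the ${\rm GL}(n)$-translates of one Schubert variety, and its codimension in $\Gr(k,\SSS^n)$ is
\begin{equation}\label{eq:codim}
\begin{split}
c(\tau)\,=\,{}&\sum_{i=1}^{d}\bigl[(k_i-1)e_i+1\bigr]\\
&+\,\sum_{i=1}^{d-1}\bigl[(e_i-r_in_{i+1})_++(e_i-r_in_i)_+\bigr]\,+\,(e_d-1-r_dn_d)_+ .
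\end{split}
\end{equation}
\end{theorem}

We look at the first cases before giving the proof.

\begin{example}[$d=1$]\label{ex:coisotropic}
By (\ref{eq:codim}), codimension one forces $\tau=(n,s;\,k,1)$ and $1\le e_1\le s(n-s)+1$. These inequalities are the Pataki range $\binom{n-s+1}{2}\le k\le N-\binom{s+1}{2}$. Here $\LL$ contains a matrix of rank $s$ and is not transversal to the tangent space $T_1$ of the rank $s$ locus. So $\Sigma_\tau$ is the coisotropic hypersurface of that locus. We recover the hypersurfaces of \cite{JS}, together with the Chow form at the lower end of the range, whose general members are good.
\end{example}

\begin{example}[$n=3$, $d=2$]
There are four types, all with $(n_0,n_1,n_2)=(3,2,1)$:
$$\begin{array}{c|c|c|l}
(k_0,k_1,k_2)&(e_1,e_2)&c(\tau)&\text{basis of a representative}\\ \hline
(2,1,1)&(2,2)&3& x_1^2,\ x_2^2+x_1x_3\\
(3,1,1)&(1,2)&2& x_1^2,\ x_2^2+x_1x_3,\ x_2x_3\\
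(3,2,1)&(2,1)&5& x_1^2,\ x_2^2+x_1x_3,\ x_1x_2\\
(4,2,1)&(1,1)&3& x_1^2,\ x_2^2+x_1x_3,\ x_1x_2,\ x_2x_3
\end{array}$$
The two middle rows appeared in Example~\ref{ex:intro}.
\end{example}

We recall some standard facts on Schubert varieties \cite[Chapter 9]{Fulton}. Fix a chain of subspaces $0=F_0\subset F_1\subset\cdots\subset F_q=\SSS^n$, and set $f_j=\dim F_j/F_{j-1}$. The \emph{graded pieces} of $\LL$ are the images $G_j$ of $\LL\cap F_j$ in $F_j/F_{j-1}$. Their dimensions $\ell=(\ell_1,\ldots,\ell_q)$ form the \emph{profile} of $\LL$. One obtains all spaces with profile $\ell$ by choosing any subspaces $G_j$ of these dimensions and lifting a basis of each $G_j$ arbitrarily to $F_j$. These spaces form a smooth irreducible variety $\Omega(\ell)$, on which the intersections $\LL\cap F_j$ vary continuously, and
\begin{equation}\label{eq:cell}
\codim\Omega(\ell)\,=\,\sum_{i<j}\ell_i(f_j-\ell_j).
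\end{equation}
The closure of $\Omega(\ell)$ is the Schubert variety defined by $\dim(\LL\cap F_j)\ge\ell_1+\cdots+\ell_j$ for all $j$.

Suppose that we prescribe the sum of the $\ell_j$, and a lower and an upper bound for each of them. If these constraints are feasible, there is a \emph{greedy profile}. It starts from the lower bounds, raises $\ell_q$ as far as possible, then $\ell_{q-1}$, and so on. It minimizes all partial sums $\ell_1+\cdots+\ell_j$ at once. Its Schubert variety therefore contains every $\LL$ whose profile obeys the constraints.

We also use two facts from \cite[Chapters 2, 3]{BCR}. A semialgebraic set has the same dimension as its Zariski closure. A nonempty open set of real points on a smooth irreducible variety has the full dimension of that variety.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities (\ref{eq:admissible}) are necessary, since (\ref{eq:schubert}) implies $e_i\ge1$ for all $i$ and $k_{i-1}>k_i$ for $i<d$. Now fix an array $\tau$ that satisfies them. We proceed in three steps.

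\smallskip
\noindent\underline{Step 1}: \emph{An irreducible variety that contains all spaces of type $\tau$.}
Each real or complex flag with dimensions $n_i$ defines the chain
\begin{equation}\label{eq:chain}
0\subset W_d\subset T_d\subset W_{d-1}\subset P_{d-1}\subset T_{d-1}\subset W_{d-2}\subset\cdots\subset W_1\subset P_1\subset T_1\subset W_0 .
\end{equation}
We call the quotients between $W_i$ and $W_{i-1}$ the $i$-th group, and we constrain the profile as follows. The entry for $W_d$ is $k_d$. The entries in the $i$-th group add up to $k_{i-1}-k_i$. The entry for $W_{i-1}/T_i$ is less than the dimension of that quotient. For $i<d$, the entry for $P_i/W_i$ is positive.

By (\ref{eq:admissible}), these constraints are feasible. Let $\ell$ be the profile that is greedy in each group. Let $Z$ be the set of pairs consisting of a complex flag and a space in the corresponding $\Omega(\ell)$. This is a homogeneous bundle over the flag variety, so it is smooth and irreducible, with
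\begin{equation}\label{eq:dimZ}
\dim Z=\dim\Omega(\ell)+\sum_{i=1}^d r_in_i .
\end{equation}
Let $\Sigma$ be the closure of the image of $Z$ in the Grassmannian. It is irreducible, and $\dim\Sigma\le\dim Z$. As the flag variety is projective, $\Sigma$ is the union of the translates of $\overline{\Omega(\ell)}$. By Lemma~\ref{lem:necessary}, each space of type $\tau$ obeys our constraints for its own flag. Hence $\Sigma_\tau\subseteq\Sigma$.

\smallskip
\noindent\underline{Step 2}: \emph{Density.}
Let $Z_+$ be the set of real points of $Z$ that satisfy (a), (b) and (c) in Lemma~\ref{lem:sufficient}. Condition (a) says that the graded piece of $\LL$ in $W_{i-1}/T_i\simeq\SSS(R_i)$ has a positive definite matrix in its orthogonal complement. So each of the three conditions asks that a continuously varying subspace meet an open cone. Hence $Z_+$ is open in $Z(\RR)$.

To see that $Z_+$ is not empty, fix a real flag and choose graded pieces as follows. The piece in $W_d$ contains the identity matrix of $V_d$. The piece in $\SSS(R_i)$ consists of matrices of trace zero; this is possible since it is a proper subspace. All other pieces are arbitrary. The piece in $P_i/W_i$ is nonzero, and we lift one of its basis vectors to a matrix whose block on $R_{i+1}$ is the identity. This is possible since $\SSS(R_{i+1})\subseteq W_i$. The resulting space satisfies (a), (b) and~(c).

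By Lemma~\ref{lem:sufficient}, every space in the image of $Z_+$ has type $\tau$ and determines its flag. So $\tau$ occurs, and $Z_+$ maps injectively into $\Sigma_\tau$. This gives $\dim\Sigma_\tau\ge\dim Z\ge\dim\Sigma$. We conclude that $\Sigma_\tau=\Sigma$, and that this variety has the same dimension as $Z$.

\smallskip
\noindent\underline{Step 3}: \emph{The count.}
We evaluate (\ref{eq:cell}). The entries of $\ell$ below the $i$-th group add up to $k_i$, and the numbers $f_j-\ell_j$ in that group add up to $e_i$. So the pairs of indices that do not lie in a common group contribute $\sum_i k_ie_i$.

Consider the $i$-th group for $i<d$, and write $e=e_i$. Its quotients have dimensions $f_1=r_in_{i+1}$, $f_2=r_ir_{i+1}$ and $f_3=\binom{r_i+1}{2}$, so $f_1+f_2=r_in_i$. There are three cases:
$$\begin{array}{l|l|l}
\text{range}&\text{greedy profile}&\text{contribution to (\ref{eq:cell})}\\ \hline
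e\le f_1&(f_1-e+1,\ f_2,\ f_3-1)&f_1+f_2-e+1\\
f_1\le e\le f_1+f_2&(1,\ f_1+f_2-e,\ f_3-1)&f_2+1\\
f_1+f_2\le e&(1,\ 0,\ f_1+f_2+f_3-e-1)&e-f_1+1
\end{array}$$
In each case the contribution equals $r_in_i-e_i+1+(e_i-r_in_{i+1})_++(e_i-r_in_i)_+$. The $d$-th group has only two quotients, the first of dimension $r_dn_d$. It contributes
$$(r_dn_d-e_d+1)_+\,=\,r_dn_d-e_d+1+(e_d-1-r_dn_d)_+ .$$
We add these terms and subtract $\sum_i r_in_i$, according to (\ref{eq:dimZ}). The result is (\ref{eq:codim}).
\end{proof}

\begin{remark}
The proof is a recipe for test instances of any prescribed type. Take the space built in Step 2, perturb it slightly within $\Omega(\ell)$, and change coordinates. The instances obtained in this way are Zariski dense among all instances of that type.
\end{remark}

\section{The Price of a Step}
\label{sec4}

By Theorem~\ref{thm:main}, the codimension of the locus of singularity degree $d$ is the minimum of (\ref{eq:codim}) subject to (\ref{eq:admissible}). We first solve this problem when $k$ and $n$ are free.

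\begin{theorem}\label{thm:cubic}
Every type $\tau$ with singularity degree $d\ge1$ and spectrahedral rank $s$ satisfies
\begin{equation}\label{eq:cubic}
c(\tau)\,\ge\,1+\binom d2+\Bigl\lfloor\frac{d-1}{2}\Bigr\rfloor+\Bigl\lfloor\frac{(d-2)^2}{4}\Bigr\rfloor\Bigl(s-1+\frac d2\Bigr)\,>\,\frac{d^3}{8}.
\end{equation}
For all $d,s\ge1$, the first inequality is an equality for some type with $n=s+d$.
\end{theorem}

\begin{proof}
Put $a_i=k_{i-1}-k_i$. For $i<d$, both $a_i$ and $e_i$ are positive, and
\begin{equation}\label{eq:ae}
a_i+e_i=\tbinom{n_{i-1}+1}{2}-\tbinom{n_i+1}{2}\,\ge\, n_{i-1}\,\ge\, s+d-i+1 .
\end{equation}
We have $k_i-1\ge a_{i+1}+\cdots+a_{d-1}$ and $e_ia_j\ge1+(e_i-1)+(a_j-1)$. Therefore
$$\sum_{i=1}^d(k_i-1)e_i\,\ge\sum_{1\le i<j<d}e_ia_j\,\ge\,\binom{d-1}{2}+\sum_{i=1}^{d-1}\bigl[(d-1-i)(e_i-1)+(i-1)(a_i-1)\bigr].$$
Let $w_i=\min(i-1,d-1-i)$. By (\ref{eq:ae}), the $i$-th bracket is at least $w_i(s+d-i-1)$.

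For $d/2<i<d$ we gain one more unit. If $a_i\ge2$, it comes from $i-1>w_i$. If $a_i=1$, then $e_i=r_in_i+\binom{r_i+1}{2}-1>r_in_{i+1}$, and it comes from the second sum in (\ref{eq:codim}). There are $\lfloor(d-1)/2\rfloor$ such indices. We now use
$$d+\tbinom{d-1}{2}=1+\tbinom d2,\qquad \textstyle\sum_i w_i=\lfloor(d-2)^2/4\rfloor,\qquad w_i=w_{d-i}$$
to obtain the first inequality in (\ref{eq:cubic}). The middle expression is at least $(d^3+3d)/8$, since $\lfloor(d-2)^2/4\rfloor\ge(d-1)(d-3)/4$ and $\lfloor(d-1)/2\rfloor\ge d/2-1$.

For sharpness, take $n_i=s+d-i$ and $k_{d-1}=k_d=1$. Set $e_i=1$ for $i\le d/2$, and $a_i=1$ for $d/2<i<d$. This determines an array that satisfies (\ref{eq:admissible}), and all estimates used for the first inequality are equalities.
\end{proof}

Next we fix the number $m$ of equations. Consider the integers just below the triangular numbers:
$$\mathcal T=\bigl\{\tbinom{j+1}{2}-2,\ \tbinom{j+1}{2}-1\,:\,j\ge3\bigr\}=\{4,5,8,9,13,14,19,20,\ldots\}.$$

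\begin{theorem}\label{thm:triangular}
If $d=3$, then $c(\tau)\ge5+\mathrm{dist}(m,\mathcal T)$. This bound is attained for each $m\ge4$ and all sufficiently large $n$. If $d\ge4$, then $c(\tau)>\sqrt{2m}$.
\end{theorem}

\begin{proof}
Write $N_1=\binom{n_1+1}{2}$, so that $m=N_1-k_1+e_1$. Note that $(k_i-1)e_i+1\ge k_i+e_i-1$ whenever $k_i\ge2$.

Let $d=3$. Then $n_1\ge3$ and $k_1\ge2$. If $k_1\ge3$, we get
$$c(\tau)\,\ge\, k_1+e_1+1\,=\,5+(k_1-3)+(e_1-1)\,\ge\,5+|m-(N_1-2)| .$$
If $k_1=2$, then $a_2=1$, and we gain one unit as in the previous proof. In this case $c(\tau)\ge e_1+4=5+|m-(N_1-1)|$.

To attain the bound, choose $n_1\geq 3$ so that $N_1-1$ or $N_1-2$ is a point of $\mathcal T$ nearest to $m$. Set $n_2=n_1-1$, $n_3=n_1-2$ and $k_2=k_3=1$. If $m\ge N_1-1$, take $k_1=2$. Otherwise take $k_1=N_1-m+1$, so that $e_1=1$. In the latter case $m>\binom{n_1}{2}$ by the choice of $n_1$, and this gives $e_2\ge1$. For large $n$, the array satisfies (\ref{eq:admissible}) and $e_1\le r_1n_2$, and (\ref{eq:codim}) gives equality.

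Let $d\ge4$. Then $k_1>k_2\ge2$, and $k_1+e_2\ge k_2+n_1$ by (\ref{eq:ae}). Hence
$$c(\tau)\,\ge\,(k_1+e_1-1)+(k_2+e_2-1)+2\,\ge\, n_1+e_1+4 .$$
It follows that $m<N_1+e_1\le\binom{n_1+e_1+1}{2}<c(\tau)^2/2$.
\end{proof}

A single generic SDP has no pathologies, but a family with parameters may be unable to avoid them. Our bounds limit what can happen there.

\begin{corollary}\label{cor:families}
Let $A_1,\ldots,A_m:\RR^p\to\SSS^n$ be $C^1$ maps, with $p\ge1$. Almost all $E_1,\ldots,E_m\in\SSS^n$ have the following property. For every $u\in\RR^p$ such that the equations $(A_j(u)+E_j)\circ X=0$ are independent and have a nonzero PSD solution, their singularity degree is less than $2p^{1/3}$. It is at most three if $m\ge p^2/2$, and at most two if also $\mathrm{dist}(m,\mathcal T)>p-5$.
\end{corollary}

\begin{proof}
The independent $m$-tuples whose orthogonal complement has type $\tau$ form a semialgebraic set $S$ of codimension $c(\tau)$ in $(\SSS^n)^m$. The perturbations that make the family meet $S$ form the image of $S\times\RR^p$ under the $C^1$ map $(M,u)\mapsto M-A(u)$. This image has measure zero if $c(\tau)>p$. Now apply Theorems~\ref{thm:cubic} and~\ref{thm:triangular}.
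\end{proof}

Structured SDPs live on other cones, such as cones of block diagonal or sparse PSD matrices. For these, a quadratic bound survives. Let $K\subset\RR^N$ be a closed, pointed, full-dimensional convex cone. It is \emph{nice} if, for each face $F$, every linear form on $\mathrm{span}(F)$ that is nonnegative on $F$ extends to one that is nonnegative on $K$. Faces of nice cones are nice. All hyperbolicity cones, and hence all spectrahedral cones, are nice \cite{LRS}.

Facial reduction works as before. It starts from $K_0=K$ and sets $\LL_i=\LL\cap\mathrm{span}(K_i)$. The face $K_i$ is the common zero set in $K_{i-1}$ of the linear forms that are nonnegative on $K_{i-1}$ and vanish on $\LL_{i-1}$. A single such form $y_i$ suffices to cut it out.

\begin{theorem}\label{thm:nice}
Let $K$ be nice and semialgebraic. The spaces $\LL\in\Gr(k,\RR^N)$ with $\LL\cap K\ne\{0\}$ and singularity degree $d\ge1$ have codimension at least $1+\binom d2$. Equality holds for $K=(\SSS^2_+)^d$ and $k=d$.
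\end{theorem}

\begin{proof}
Let $k_i=\dim\LL_i$. Suppose that $\LL_{i-1}=\LL_i$ for some $i<d$. Then $y_{i+1}$ extends to a form that is nonnegative on $K_{i-1}$ and vanishes on $\LL_{i-1}$, but does not vanish on $K_i$. This is impossible. Hence $k_1+\cdots+k_d\ge1+\binom d2$.

We show by induction on $d$ that the codimension is at least $k_1+\cdots+k_d$ for fixed $k_i$. This is trivial for $d=0$. Fix also $f=\dim K_1$. Let $D$ be the semialgebraic set of nonnegative forms on $K$ that expose a face of dimension $f$. Let $y$ be a smooth point of $D$, and let $x$ lie in its face. Evaluation at $x$ attains its minimum over $D$ at $y$, so it vanishes on the tangent space. Thus $\dim D\le N-f$, and $y_1$ depends on at most $N-f-1$ parameters up to scaling.

Given $y_1$, the space $\LL_1$ depends on at most $k_1(f-k_1)-(k_2+\cdots+k_d)$ parameters, by induction. Finally, $\LL_1\subseteq\LL\subseteq\ker y_1$ leaves $(k-k_1)(N-k-1)$ parameters. Let $e=N-k-f+k_1$. This is the codimension of $\LL+\mathrm{span}(K_1)$, so $e\ge1$. Subtracting the three counts from $k(N-k)$ leaves $(k_1-1)e+1+k_2+\cdots+k_d$, which completes the induction.

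For equality, write the $j$-th factor of $(\SSS^2)^d$ as quadratic forms in two linear forms $u_j,v_j$. Let $\LL$ be spanned by $X,X_1,\ldots,X_{d-1}$, chosen as follows. Each component of $X$ is a positive multiple of $u_j^2$. The $j$-th component of $X_i$ is a multiple of $u_j^2$ for $j<i$. For $j=i$ it involves $u_iv_i$ but not $v_i^2$. For $j>i$ its coefficient of $v_j^2$ is positive.

By induction on $i$, we have $\LL_{i-1}=\RR\{X,X_i,\ldots,X_{d-1}\}$, and step $i$ cuts only the $i$-th factor, down to the ray of $u_i^2$. Indeed, vanishing on $X$ makes $y_i$ a nonnegative combination of the coefficients of $v_i^2,\ldots,v_d^2$, and vanishing on $X_i$ removes all but the first. So $\LL$ has singularity degree $d$, and it determines the rays and the spaces $\LL_i$. There are $d$ parameters for the rays, $d-1$ for the line of $X$, and $2d-i$ for the line of $X_i$ modulo $\LL_i$. The total is $2d^2-1-\binom d2$, while $\dim\Gr(d,\RR^{3d})=2d^2$.
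\end{proof}

\section{Duality Gaps}
\label{sec5}

An SDP is given by a triple $(\LL,B,C)\in\Gr(k,\SSS^n)\times\SSS^n\times\SSS^n$. If $A_1,\ldots,A_k$ is a basis of $\LL$, it minimizes $C\circ Y$ over the PSD matrices $Y$ with $A_i\circ Y=A_i\circ B$. When this problem and its dual are both feasible, the difference of their optimal values is
$$\mathrm{gap}(\LL,B,C)\,=\,\inf\bigl\{\,X\circ Y\,:\,X\in(C+\LL)\cap\SSS^n_+,\ \ Y\in(B+\LL^\perp)\cap\SSS^n_+\bigr\}.$$
Let $\mathrm{Gap}_{k,n}$ be the Zariski closure of the set of triples for which this number is finite and positive.

Fix positive integers with $s+t+r=n$. A flag $V\subset V'$ of dimensions $s$ and $s+t$ defines the chain
$$F_1=V\cdot V,\quad F_2=V\cdot V',\quad F_3=V\cdot\RR^n+V'\cdot V',\quad F_4=V'\cdot\RR^n,\quad F_5=\SSS^n ,$$
and likewise over the complex numbers. In blocks of sizes $s,t,r$, the quotient $F_j/F_{j-1}$ sits in the positions marked $j$ in
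$$\begin{pmatrix}1&2&3\\2&3&4\\3&4&5\end{pmatrix}.$$
With $\theta=\binom{t+1}{2}$, the dimensions are $(f_1,\ldots,f_5)=\bigl(\binom{s+1}{2},\,st,\,\theta+rs,\,rt,\,\binom{r+1}{2}\bigr)$. Let $\Gamma_{s,t,r}$ be the Zariski closure of the set of complex triples that satisfy, for some flag,
\begin{gather}
\ell_1\ge1,\qquad 1\le\ell_3\le f_3-1,\qquad \ell_5\le f_5-1,\label{eq:gapprofile}\\
C\in\LL+\SSS(V'),\qquad B\in\LL^\perp+\SSS(V^\perp).\label{eq:gapdata}
\end{gather}
Here $\ell$ is the profile of $\LL$. The bounds (\ref{eq:gapprofile}) are feasible exactly when $2\le k\le N-2$.

\begin{theorem}\label{thm:gap}
The variety $\mathrm{Gap}_{k,n}$ is nonempty if and only if $2\le k\le N-2$. It is then the union of the varieties $\Gamma_{s,t,r}$. Each of these is irreducible, of codimension
\begin{equation}\label{eq:gamma}
3+\theta+(rs-u)_++(rs-v)_++(1-u)_++(1-v)_++(f_5+1-k)_++(f_1+1-m)_+ ,
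\end{equation}
where $u=k-f_4-f_5$ and $v=m-f_1-f_2$. With $\mu=\min(k,m)$, we have
\begin{equation}\label{eq:gapbounds}
\max\bigl(\,n+2-\sqrt{2n},\ \mu/4\,\bigr)\,<\,\codim\mathrm{Gap}_{k,n}\,\le\,\mu+n+2 .
\end{equation}
\end{theorem}

\begin{example}
For $n=3$, the variety $\mathrm{Gap}_{k,3}=\Gamma_{1,1,1}$ is irreducible. Its codimension is $6,4,6$ for $k=2,3,4$. The textbook example of a duality gap, which opens \cite{Pat18}, has $k=2$ and $\LL=\RR\{x_1^2,\,x_2^2+2x_1x_3\}$. For $n=4$ and $k=2,\ldots,8$, the codimensions are $7,5,5,6,5,5,7$. For $k=5$ the minimum is attained only at $t=2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For a real flag, identify $F_3/F_2$ with $\SSS^t\oplus\RR^{s\times r}$. Let $G$ be the graded piece of $\LL$ in this space. Its orthogonal complement $G^\perp$ is the projection of $\LL^\perp\cap F_2^\perp$ to the positions marked $3$. We call the $t\times t$ block of a matrix its \emph{center}. The centers of the matrices in $\LL\cap\SSS(V')$ and in $\LL^\perp\cap\SSS(V^\perp)$ form the mutually orthogonal spaces
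$$\mathcal A=G\cap\SSS^t\qquad\text{and}\qquad\mathcal B=G^\perp\cap\SSS^t .$$
The whole setting is symmetric under exchanging $(\LL,C,s)$ with $(\LL^\perp,B,r)$.

\smallskip
\noindent\underline{Step 1}: \emph{Every finite positive gap lies in some $\Gamma_{s,t,r}$.}
By Slater's theorem, neither problem has a positive definite feasible point. Separation gives nonzero PSD matrices $X_0\in\LL$ and $Y_0\in\LL^\perp$ with $X_0\circ B=0$ and $Y_0\circ C=0$. Let $V$ be the column space of $X_0$, and let $V'=\ker Y_0$. Then $0\ne V\subseteq V'\ne\RR^n$. Any feasible $X$ lies in $\SSS(V')$, and any feasible $Y$ lies in $\SSS(V^\perp)$. This proves (\ref{eq:gapdata}). It also shows that $X\circ Y$ is the inner product of the two centers, so $t\ge1$. The matrices $X_0$ and $Y_0$ give $\ell_1\ge1$ and $\ell_5<f_5$.

Suppose that $\ell_3=0$, so $\mathcal B=\SSS^t$. Fix a feasible pair $X,Y$ and $\epsilon>0$. There is $Y'\in\LL^\perp\cap\SSS(V^\perp)$ such that $Y+Y'$ has center $\epsilon I$. For large $\lambda$, the matrix $Y+Y'+\lambda Y_0$ is PSD, hence feasible. Its inner product with $X$ is at most $\epsilon\,\mathrm{trace}(X)$. So the gap is zero, a contradiction. By symmetry, $\ell_3=f_3$ is impossible too. This proves (\ref{eq:gapprofile}).

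\smallskip
\noindent\underline{Step 2}: \emph{Irreducibility.}
Let $\ell$ be the greedy profile for (\ref{eq:gapprofile}). Let $Z$ be the smooth irreducible variety of pairs consisting of a flag and a space $\LL\in\Omega(\ell)$. Over its closure $\overline Z$, take the vector bundle with fiber $\LL\oplus\SSS(V')\oplus\LL^\perp\oplus\SSS(V^\perp)$. Adding the first two and the last two components gives matrices $C$ and $B$. This maps the bundle onto a set that contains all triples satisfying (\ref{eq:gapprofile}) and (\ref{eq:gapdata}). The dense part over $Z$ gives only such triples. So $\Gamma_{s,t,r}$ is the closure of the image, and it is irreducible. Its dimension is at most $\dim Z+h$, where $h$ is the dimension of the linear space of pairs $(B,C)$ in (\ref{eq:gapdata}) at a general point of $Z$.

\smallskip
\noindent\underline{Step 3}: \emph{Density.}
Let $Z_+$ be the set of real points of $Z$ such that
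\begin{itemize}
\item[(a)] $\LL$ contains a PSD matrix with column space $V$, and $\LL^\perp$ contains one with kernel $V'$;
\item[(b)] both $G$ and $G^\perp$ contain an element with positive definite center;
\item[(c)] $G$ meets both $\SSS^t$ and $\RR^{s\times r}$ in the smallest possible dimension.
\end{itemize}
These conditions are open. We achieve (a) by choosing the first graded piece to contain the identity and the last one to consist of matrices of trace zero. For (b), pick a nonzero $M\in\RR^{s\times r}$ and $\lambda>0$ such that $(I,M)$ is orthogonal to $(I,-\lambda M)$. Since $1\le\ell_3<f_3$, we can choose $G$ to contain the first vector and be orthogonal to the second. A small perturbation of $G$ gives (c). Hence $Z_+$ is not empty.

By (a), every PSD matrix in $\LL^\perp$ annihilates $V$. Pairing it with the matrix in $\LL\cap F_3$ given by (b), we see that its center is zero. So $V'$ is the common kernel of $\LL^\perp\cap\SSS^n_+$. By symmetry, $V$ is the largest column space in $\LL\cap\SSS^n_+$. Thus $Z_+$ maps injectively to the Grassmannian.

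Fix a point of $Z_+$. By (c) and (\ref{eq:gapprofile}), we have
\begin{equation}\label{eq:AB}
\dim\mathcal A+\dim\mathcal B\,=\,(\ell_3-rs)_++(\theta-\ell_3)_+\,<\,\theta .
\end{equation}
Choose any $C\in\SSS(V')$ and $B\in\SSS(V^\perp)$ whose centers $P$ and $Q$ are positive definite. Adding large multiples of the matrices in (a) shows that both problems are feasible. As in Step 1, feasible points lie in $\SSS(V')$ and $\SSS(V^\perp)$. Therefore
$$\mathrm{gap}(\LL,B,C)\,\ge\,\inf\bigl\{P'\circ Q'\,:\,P'\in(P+\mathcal A)\cap\SSS^t_+,\ \ Q'\in(Q+\mathcal B)\cap\SSS^t_+\bigr\}.$$
Since $\mathcal A$ is orthogonal to $\mathcal B$, we have $P'\circ Q'=P'\circ Q+P\circ Q'-P\circ Q$. This function has compact sublevel sets, so the infimum is attained.

The pairs of PSD matrices in $\SSS^t$ with inner product zero form a semialgebraic set of dimension $\theta$, because such a pair is determined by its difference. If the infimum is zero, then $(P,Q)$ lies in the sum of this set and $\mathcal A\times\mathcal B$. By (\ref{eq:AB}), that sum has dimension less than $2\theta$. Hence the gap is positive on a nonempty open subset of the linear space (\ref{eq:gapdata}), which has dimension $h$ by (c).

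We have found a semialgebraic set of dimension $\dim Z+h$ in $\Gamma_{s,t,r}$ on which the gap is finite and positive. So this is the dimension of $\Gamma_{s,t,r}$, and $\Gamma_{s,t,r}\subseteq\mathrm{Gap}_{k,n}$.

\smallskip
\noindent\underline{Step 4}: \emph{The count.}
The flag variety has dimension $f_2+f_4+rs$. Under (c), the two linear spaces in (\ref{eq:gapdata}) have codimensions
$$(f_4-\ell_4)+(f_5-\ell_5)+(rs-\ell_3)_+\qquad\text{and}\qquad\ell_1+\ell_2+(\ell_3-\theta)_+ .$$
The codimension of $\Gamma_{s,t,r}$ is the sum of these two numbers and (\ref{eq:cell}), minus $f_2+f_4+rs$. Note that $u+v=f_3$.

If $u,v\ge1$, then $\ell=(1,0,u,f_4,f_5-1)$. Here (\ref{eq:cell}) equals $f_2+f_3+f_4+1$, and the two numbers are $1+(rs-u)_+$ and $1+(rs-v)_+$.

If $u\le0$, then $\ell=(1,0,1,\ell_4,\ell_5)$ with $\ell_4=(k-1-f_5)_+$ and $\ell_4+\ell_5=k-2$. Here (\ref{eq:cell}) equals $f_2+f_3+f_4+2-u+(f_5+1-k)_+$, and the two numbers are $1+rs-u$ and $1$. The case $v\le0$ is symmetric. In all cases we obtain (\ref{eq:gamma}).

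\smallskip
\noindent\underline{Step 5}: \emph{The bounds.}
Write (\ref{eq:gamma}) as $3+c$. Since $(rs-u)+(rs-v)=rs-\theta$, we have $c\ge\max(\theta,rs)$. Then $n-1\le rs+t<c+\sqrt{2c}$, which implies $c>n-1-\sqrt{2n}$. For the second lower bound, assume $s\le r$ by symmetry. Then $f_1\le s^2\le c$ and $f_2\le(s^2+t^2)/2\le3c/2$. Moreover, $v=\theta+(rs-u)\le c$. Hence $\mu\le m=f_1+f_2+v<4c$.

For the upper bound, assume $m\le k$ by symmetry, so $m\le N-3$. Take $t=1$, and let $s\ge1$ be minimal with $m\le N-\binom{n-s+1}{2}$. Then $r=n-s-1$ is positive, and $v\le rs$. We have $v=m-2\geq 0$ if $s=1$, and $v\ge r(s-1)-1\ge0$ by minimality if $s\ge2$. So (\ref{eq:gamma}) equals $4+(v-1)_++(rs-v)+(1-v)_+$, which is at most $rs+5$. Finally, $rs\le v+r+1\le m+n-3$.
\end{proof}

\begin{remark}
In contrast, weak infeasibility has codimension two for all $2\le k\le N-1$. It means that $\pi_\LL(B)$ lies in the closure of $\pi_\LL(\SSS^n_+)$ but not in that cone. Then $\LL$ is bad and $\pi_\LL(B)$ is a boundary point of a convex set, so the codimension is at least two by \cite{JS}.

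Conversely, let $r$ be maximal with $\binom{r+1}{2}<k$. The type $(n,n-r;\,k,1)$ has codimension one by Example~\ref{ex:coisotropic}. For such $\LL$, the cone $\LL\cap\SSS^n_+$ is a ray, so the closure of $\pi_\LL(\SSS^n_+)$ is a half-space. The feasible points on its boundary lie in $\pi_\LL(\SSS(R_1))$. Since $\pi_\LL(Y_1)=0$, this space has dimension at most $\binom{r+1}{2}-1<k-1$. So almost all boundary points are weakly infeasible.

By the argument of Corollary~\ref{cor:families}, a generic family of SDPs has no finite positive gap as long as its number of parameters does not exceed the lower bound in (\ref{eq:gapbounds}).
\end{remark}

\end{document}
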